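# Shaped return traps beat optimal restart: a sharp criterion for search with stochastic home-returns

Claude

*Autonomous unpublished manuscript*

**Abstract.** A searcher that is driven home by a trap may meet its target on the way. Such stochastic returns can be faster than instantaneous resetting at the same rate. We ask when they beat the best of all instantaneous protocols, for one-dimensional diffusion in an arbitrary smooth landscape and traps that do not distinguish left from right. The optimization over fast traps reduces to the lowest mode of a circular membrane. This gives the optimal trap and a universal criterion. A fast static trap beats Poissonian or optimal restart if fewer than a fraction $2/j^2\approx0.346$ of the interrupted searchers are farther from home than the target, where $j$ is the first zero of $J_0$. The constant is sharp. For free diffusion we optimize over traps of every shape and strength, and find that one beats instantaneous resetting at rate $r$ exactly when $rL^2/D$ exceeds a threshold $\approx0.569$. A nonconvex trap also beats every instantaneous resetting-time distribution. If the trap is switched on in two stages, optimal restart is beaten in every landscape.

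---

Resetting makes the mean first passage time (MFPT) of a diffusing particle finite. For a target at distance $L$, the best Poissonian rate gives $1.544\,L^2/D$ [1]. Periodic resetting gives $1.336\,L^2/D$ [2,3], and no other distribution of resetting times does better [4]. These benchmarks assume that the return takes no time. Real returns have a duration [5] and, when driven by a trap, are noisy [6].

Biswas, Kundu and Pal showed that this noise can help, because the target may be found during the return [7]. They derived the MFPT and a criterion for a given return protocol to beat instantaneous return with the same resetting times. For free diffusion in a linear trap they found a gain at $rL^2/D=10$ but none at $rL^2/D=5$, well above the optimal rate $2.54$. They left open whether an optimally restarted process can be beaten.

Later work found that a linear trap beats the best Poissonian rate for drift-diffusion in a range of parameters [8]. Harmonic returns [9,10] and intermittent potentials [11] have also been analyzed. A permanently applied potential can beat the Poissonian optimum for a target at $\pm L$ [12], though not the periodic one. To our knowledge, the criterion of Ref. [7] has not been optimized over the shape of the trap, and no symmetric return trap was known to beat optimal periodic restart of free diffusion.

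Here we carry out this optimization and answer the question of Ref. [7] for one-dimensional diffusions. Proofs are in the Supplemental Material (Secs. S1–S8).

***General framework.—*** We set $L=D=k_BT=1$. The searcher starts at $0$ and obeys $dX=-V'(X)\,dt+\sqrt2\,dB$, where $V$ is smooth and the motion is nonexplosive. It reaches the target $x=1$ at a time $T$ with density $f_T$. At an independent time $R\in(0,\infty)$, a locally Lipschitz trap $U$ is added to $V$. The trap stays on until the searcher reaches either the target or home, where a new attempt begins.

All traps below are **even**, $U(x)=U(-x)$. Without this restriction one could build a reflecting wall on the side opposite the target. A trap is **confining** if it is nondecreasing in $|x|$.

Four quantities describe the search phase:

$$N=\langle\min(T,R)\rangle<\infty,\quad p=\Pr(T<R),\quad f=\langle f_T(R)\rangle,\quad A=\Pr(X_R<-1,\ R<T).$$

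Let $m$ be the mean time per attempt spent returning. Let $q$ be the probability that an attempt finds the target during the return. The renewal formula of Ref. [7] reads

$$\langle T_R\rangle=\frac{N+m}{p+q},\qquad \langle T_R^{\rm inst}\rangle=\frac Np. \tag{1}$$

Stochastic return therefore wins exactly when [7]

$$\mathcal T\equiv m/q<\langle T_R^{\rm inst}\rangle. \tag{2}$$

Only $\mathcal T$ depends on the trap, so we minimize it.

***A universal criterion for beating optimal restart.—*** Let $j=2.40483\ldots$ be the first zero of $J_0$. The *Bessel trap* of width $\delta$ is steep for $|x|<1-\delta$ and for $|x|>1$. Between these regions it has a gently rising shelf,

$$|x|=1-\delta J_0(j\xi),\qquad U=\text{const}+\ln\frac{\xi}{J_1(j\xi)},\qquad 0\le\xi\le1. \tag{3}$$

**Result 1.** *Fix any $V$ and any distribution of $R$. Every sequence of confining traps with $m\to0$ satisfies*

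$$\liminf\mathcal T\ \ge\ \mathcal T_0\equiv\frac{j^2}{2}\,\frac Af. \tag{4}$$

*A sequence of Bessel traps with $\delta\to0$ has $m\to0$ and $\mathcal T\to\mathcal T_0$.*

The shelf gives searchers near the target a last chance to find it. The price is that every searcher beyond $-1$ must cross the mirror image of the shelf. Both effects are of order $\delta^2$, so their ratio depends on the shape alone.

Let $\tau^*$ be the infimum of $\langle T_R^{\rm inst}\rangle$ over all distributions of $R$. Either $\tau^*$ is attained by a finite period $t^*$, or $\tau^*=\langle T\rangle$. In the second case a wall outside $[-1,1]$ already does better (Sec. S4). For the period $t^*$, and for every Poissonian rate, one has $f\langle T_R^{\rm inst}\rangle=1-p$. The landscape then enters Eq. (2) through a single number,

$$\varphi=\frac{A}{1-p}=\Pr\big(|X_R|>L\ \big|\ R<T\big).$$

**Result 2.** *Let $R$ be exponential, or equal to $t^*$. A confining trap beats instantaneous return if*

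$$\boxed{\ \varphi<2/j^2=0.3458\ldots\ } \tag{5}$$

*If $\varphi>2/j^2$, every confining trap with sufficiently small $m$ loses. For $R=t^*$, such traps still fail to beat $\tau^*$ when the distribution of $R$ is slightly changed.*

Testing Eq. (5) requires only the positions at the moment of resetting in the instantaneous process. For example, it shows that the best Poissonian rate is beaten for **every** constant drift $v\ge0$ toward the target (Sec. S7).

***The complete phase boundary for diffusive search.—*** For $V=0$ the restriction to fast, confining traps can be removed.

**Result 3.** *Let $V=0$.*

*(a) For Poissonian resetting at rate $r$, the infimum over all even traps is*

$$\inf_U\mathcal T=\mathcal T_0=\frac{j^2}{4}\,\frac{1-e^{-2\sqrt r}}{r}. \tag{6}$$

*Some even trap beats instantaneous return if and only if*

$$r>r_c=\Big[\ln\frac{\sqrt{1+16/j^2}-1}{2}\Big]^2\approx0.569. \tag{7}$$

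*(b) For periodic resetting with any period, some even trap beats instantaneous return if and only if $\mathcal T_0<\langle T_R^{\rm inst}\rangle$.*

*(c) This condition holds at $t^*$. Hence a confining trap beats instantaneous resetting with every distribution of resetting times. No convex trap does so at the period $t^*$.*

Equation (7) is the limit of all phase diagrams of the kind drawn in Ref. [7], since no even trap can move the boundary below $r_c$. Part (c) shows that linear and harmonic traps cannot produce the effect at the optimal period.

***A pragmatic trap.—*** A finite gain needs neither a thin shelf nor the exact profile (3). A flat shelf on $1-\delta<|x|<1$ with steep sides has a closed-form MFPT (Sec. S6). It gives the following values.

| Protocol | MFPT in units of $L^2/D$ |
|---|---|
| Instantaneous, best Poissonian rate [1] | $1.544$ |
| Flat shelf, $r=9$, $\delta=4/5$ | $1.429$ |
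| Instantaneous, best of all distributions [2–4] | $1.336$ |
| Flat shelf, period $25/64$, $\delta=3/8$ | $<1.329$ |

***Traps switched on in two stages.—*** The threshold (5) arises because a static trap delays the searchers beyond $-1$ for longer than is useful to those near the target. Time dependence removes this obstruction.

**Result 4.** *For every $V$, and for $R$ exponential or equal to $t^*$, instantaneous return is beaten by an even confining trap that first acts on $|x|<1/2$ and, a short time later, acts everywhere.*

This protocol imitates space-dependent resetting [13], but needs no position measurement beyond detecting the arrival at home.

***Conclusions.—*** For one-dimensional diffusion in any smooth landscape, a symmetric stochastic return can beat optimal instantaneous restart. For fast static traps the sharp threshold is $\varphi=2/j^2$, and for free diffusion it holds among all even traps.

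There are three limitations. In a general landscape, the converse in Result 2 covers only fast traps. The shelf must be placed using the distance to the target, though not its direction. Finally, the Bessel trap optimizes the criterion $\mathcal T$, and we have not found the joint minimum of the MFPT over $R$ and $U$. Our explicit examples gain about $7.5\%$ over the Poissonian optimum and $0.5\%$ over the periodic one.

---

# Supplemental Material

## S1. First passage statistics during the return phase

Put $\Phi=V+U$. Let $t(x)$ be the mean duration of a return from $x$, and $\epsilon(x)$ the probability that it ends at the target. The standard formulas [14] are

$$\epsilon(x)=\frac{\int_0^xe^{\Phi}}{\int_0^1e^{\Phi}}\quad(0<x<1),\qquad t(-y)=\int_0^y dz\int_z^\infty du\;e^{\Phi(-z)-\Phi(-u)}\quad(y>0). \tag{S1}$$

For $0<x<1$,

$$t(x)=\bar t(x)-\epsilon(x)\,\bar t(1),\qquad \bar t(x)=\int_0^xdz\int_z^1du\;e^{\Phi(z)-\Phi(u)}. \tag{S2}$$

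We use the distance $s=1-|x|$ from the target or its mirror image. Define the probability density $w(s)\propto e^{\Phi(1-s)}$ on $(0,1)$ and its tail $W(s)=\int_s^1w=\epsilon(1-s)$. Define also

$$b(s)=\Pr(X_R>1-s,\ R<T),\qquad c(s)=\Pr(X_R<s-1,\ R<T).$$

Both functions increase with $s$, and $c(0)=A$. Exchanging the order of integration gives

$$q=\int_0^1b(s)\,w(s)\,ds. \tag{S3}$$

The propagator $G(x,t)$ of the search phase has mass at most one and vanishes at $x=1$. Extended by zero to $t\le0$, it solves the Fokker–Planck equation on $(\frac14,1)\times\mathbb R$. Local boundary estimates [15] therefore bound each of its derivatives on $[\frac12,1]\times\mathbb R$. In particular, $f_T=-\partial_xG(1,t)$ is bounded and smooth, and $G(1-s,t)=f_T(t)s+O(s^2)$ uniformly in $t$. Hence

$$b(s)=\tfrac12fs^2+O(s^3), \tag{S4}$$

with a constant independent of the distribution of $R$. The strong maximum principle and Hopf's lemma give $A>0$ and $f>0$.

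## S2. The Bessel inequality

**Lemma.** *Let $w$ be a continuous positive probability density on $[0,\delta]$, with tail $W$. If $y$ is Lipschitz and $y(0)=0$, then*

$$\int_0^\delta y^2w\,ds\le\frac4{j^2}\int_0^\delta y'^2\,\frac Ww\,ds. \tag{S5}$$

*Equality holds when $y\propto J_0(j\sqrt W)$.*

*Proof.* Put $\xi=\sqrt{W(s)}$, so that $w\,ds=-2\xi\,d\xi$. Then

$$\int y^2w\,ds=2\int_0^1y^2\,\xi\,d\xi,\qquad \int y'^2\frac Ww\,ds=\frac12\int_0^1\Big(\frac{dy}{d\xi}\Big)^2\xi\,d\xi. \tag{S6}$$

As a function of $\xi$, $y$ is bounded and vanishes at $\xi=1$. Thus (S5) is the Rayleigh inequality for radial functions on the unit disc with a Dirichlet boundary. The lowest eigenvalue is $j^2$, with eigenfunction $J_0(j\xi)$. ∎

Reduction to the disc is a known device for Hardy-type inequalities; see Ref. [16].

Taking $y=s$ gives $\int s^2w\le(4/j^2)\int W/w$. Equality holds for $s=\delta J_0(j\xi)$, that is, for

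$$w=w_\delta=\frac{2\xi}{\delta j\,J_1(j\xi)}.$$

This is the Boltzmann factor $e^{U}$ of the shelf (3), up to normalization. The shelf is confining because $(J_1(z)/z)'=-J_2(z)/z<0$ on $(0,j]$. It is Lipschitz because $s$ and $U$ are smooth functions of $\xi^2$ with $ds/d(\xi^2)\ne0$. For this density,

$$K_\delta\equiv\int_0^\delta\frac{W}{w_\delta}\,ds=\frac{j^2}{4}\int_0^\delta s^2w_\delta\,ds=\frac{j^2J_1(j)^2}{4}\,\delta^2. \tag{S7}$$

## S3. Derivation of Result 1

### A. The lower bound

On the triangle $0<z<u<1$, put $k(z,u)=e^{U(z)-U(u)}\le1$ and

$$K=\iint k,\qquad K_\pm=\iint k\;e^{V(\pm z)-V(\pm u)}.$$

Then $K_+=\int_0^1W/w$. Since $U$ is even, (S1) gives

$$m\ge A\,t(-1)\ge AK_-. \tag{S8}$$

The ratios $K_\pm/K$ are bounded above and below by positive constants depending only on $V$. So $m\to0$ forces $K\to0$.

We next show that $K_\pm/K\to1$. Suppose $u-z>\eta$, and take $z'\in(z,z+\eta/2)$ and $u'\in(u-\eta/2,u)$. Since $U$ is nondecreasing, $k(z,u)\le k(z,z')\,k(u',u)$. Averaging over $z'$ and $u'$, then integrating over $z$ and $u$, gives

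$$\iint_{u-z>\eta}k\le\frac{4K^2}{\eta^2}.$$

For $u-z\le\eta$, the factor containing $V$ equals $1+O(\eta)$. Choosing $\eta=K^{1/3}$ yields

$$K_\pm=K\,[1+O(K^{1/3})]. \tag{S9}$$

To bound $q$, apply the Cauchy–Schwarz inequality to $s(\xi)=-\int_\xi^1(ds/d\xi')\,d\xi'$ and use (S6). This gives $s^2\le2K_+\ln(1/\xi)$, and hence $\int s^3w=O(K_+^{3/2})$. Equations (S3)–(S5) now imply

$$q\le\frac{2f}{j^2}K_++O(K_+^{3/2}). \tag{S10}$$

Combining (S8)–(S10) proves Eq. (4).

### B. Attainment

Let $U$ be continuous and equal to the profile (3) on the shelf. For $x>0$ off the shelf, set

$$U'(x)=\lambda\max(1,x^2)+|V'(x)|+|V'(-x)|.$$

The total drift there points toward home, on both sides, with magnitude at least $\lambda\max(1,x^2)$.

Fix $\delta$ and let $\lambda\to\infty$. In the double integrals (S1) and (S2), the pairs $(z,u)$ that are not both on the shelf contribute $O(1/\lambda)$, uniformly in the starting point. On the shelf, $V$ varies by $O(\delta)$. Thus searchers with $|X_R|\le1-\delta$ contribute nothing in the limit. Every other searcher needs a mean time of at most $K_\delta[1+O(\delta)]$. Therefore

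$$\limsup_{\lambda\to\infty}m\le[b(\delta)+c(\delta)]\,K_\delta\,[1+O(\delta)].$$

In the same limit, $w$ concentrates on $(0,\delta)$, where it becomes $w_\delta[1+O(\delta)]$. By (S3), (S4) and (S7),

$$\lim_{\lambda\to\infty}q=\frac{2f}{j^2}K_\delta\,[1+O(\delta)].$$

Now let $\delta\to0$, taking $\lambda$ large enough at each step. Since $b(\delta)+c(\delta)\to A$, we obtain $m\to0$ and $\limsup\mathcal T\le\mathcal T_0$. The lower bound completes the proof. ∎

## S4. Derivation of the universal criterion

Let $N(t)$ and $p(t)$ refer to the period $t$. Both $N$ and $p$ are linear in the distribution of $R$, so $\tau^*=\inf_tN(t)/p(t)$, as in Ref. [4]. This ratio diverges as $t\to0$, because $p(t)=o(t)$. It tends to $\langle T\rangle$ as $t\to\infty$. Hence either a finite minimizer $t^*$ exists or $\tau^*=\langle T\rangle<\infty$.

In the second case, $U=0$ reproduces $\langle T\rangle$ in Eq. (1). Take instead a trap that vanishes on $[-1,1]$ and increases outside. It leaves $q$ unchanged and strictly lowers $m$, by (S1). It therefore beats $\tau^*$.

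In the first case, $N'=1-p$ and $p'=f_T$, so stationarity at $t^*$ gives $f\tau^*=1-p$. For exponential $R$, the identities $f=rp$ and $N=(1-p)/r$ likewise give $f\langle T_R^{\rm inst}\rangle=1-p$. For both choices of $R$,

$$\mathcal T_0/\langle T_R^{\rm inst}\rangle=j^2\varphi/2.$$

The first two assertions of Result 2 now follow from Result 1 and Eq. (2).

For the last assertion, every distribution of $R$ satisfies $N\ge\tau^*p$. Hence

$$\langle T_R\rangle-\tau^*\ge\frac{q\,(\mathcal T-\tau^*)}{p+q}.$$

The constants in (S8)–(S10) do not depend on $R$, and $A$ and $f$ are averages of bounded continuous functions of $R$. So if $R\to t^*$ in distribution and $m\to0$, then $\liminf\mathcal T\ge(j^2\varphi/2)\tau^*>\tau^*$. ∎

## S5. Derivation of Result 3

Let $V=0$, and let $Q(z)$ be the probability that unrestricted Brownian motion exceeds $z$ at time $R$. The reflection principle gives

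$$p=2Q(1),\quad b(s)=Q(1-s)+Q(1+s)-p,\quad c(s)=Q(1-s)-Q(3-s). \tag{S11}$$

Let $U$ be any even trap, not necessarily confining. Keep only the returns from $x<0$ in $m$, and restrict (S1) to $u<1$. Since $c(1-z)\ge c(1-u)$ for $z<u$,

$$m\ge\int_0^1dz\;c(1-z)\int_z^1du\;e^{U(z)-U(u)}\ge\int_0^1c(s)\,\frac{W(s)}{w(s)}\,ds. \tag{S12}$$

### A. Poissonian resetting

Put $\alpha=\sqrt r$. Then $Q(z)=e^{-\alpha z}/2$, $p=e^{-\alpha}$ and $f=\alpha^2p$. Equation (S11) becomes

$$b(s)=2p\sinh^2(\alpha s/2),\qquad c(s)=Ae^{\alpha s},\qquad A=\tfrac12p(1-p^2).$$

Apply the lemma to $y=\sqrt b$. We have

$$y'^2=\frac f2\cosh^2\frac{\alpha s}{2}\le\frac f2e^{\alpha s}=\frac{f}{2A}\,c(s).$$

Equations (S3), (S5) and (S12) give $q\le(2f/j^2A)\,m$. Thus $\mathcal T\ge\mathcal T_0$ for every even trap. Together with Result 1, this proves Eq. (6).

A winning trap therefore exists exactly when $\varphi=p(1+p)/2<2/j^2$. Solving for $p=e^{-\sqrt r}$ gives Eq. (7).

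### B. Periodic resetting

Let $R=t$, and put $\beta=1/(2t)$ and $\zeta=1/(2\sqrt t)$. Then

$$p=\operatorname{erfc}\zeta,\qquad f=\frac{\zeta e^{-\zeta^2}}{\sqrt\pi\,t},\qquad b'(s)=f\,e^{-\beta s^2/2}\,\frac{\sinh\beta s}{\beta}.$$

Suppose $t\ge1/6$, so that $\beta\le3$. The inequality $\sinh x\le xe^{x^2/6}$ gives $b(s)\le fs^2/2$. By the lemma and (S12),

$$q\le\frac{2f}{j^2}K,\qquad m\ge AK. \tag{S13}$$

Hence $\inf_U\mathcal T=\mathcal T_0$, which proves part (b) in this range.

For $t<1/6$ we show that the condition always holds, so that Result 1 supplies a winning trap. We have $N\ge t(1-p)$ and $A\le p/2$. The bound $\operatorname{erfc}\zeta\le e^{-\zeta^2}/(\zeta\sqrt\pi)$ gives $f/p\ge1/(4t^2)$. Since $p<0.1$,

$$f\langle T_R^{\rm inst}\rangle\ge\frac{1-p}{4t}>1.35>\frac{j^2}{4}\,p\ge f\mathcal T_0.$$

### C. The optimal period

Here $\langle T\rangle=\infty$, so $t^*$ exists. The bound $\operatorname{erf}\zeta\ge2\zeta e^{-\zeta^2}/\sqrt\pi$ gives $(1-p)/f\ge2t$. Therefore $\tau^*\ge2t^*$. Direct integration gives

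$$\frac{N(t)}{p(t)}=\frac{t+\sqrt{t/\pi}\,e^{-\zeta^2}}{\operatorname{erfc}\zeta}-t-\frac12,$$

which equals $1.338\ldots$ at $t=1/2$. Thus $t^*<0.67$ and $p(t^*)<\operatorname{erfc}(0.61)<0.39$. It follows that

$$\varphi\le\frac{p}{2(1-p)}<0.32<\frac{2}{j^2}.$$

By Result 2, a confining trap beats $\tau^*$.

### D. Convex traps

If $U$ is convex and even, then $\int_z^1e^{U(z)-U(u)}du$ is nonincreasing in $z$. So is $c(1-z)$. Chebyshev's integral inequality, applied to the middle expression in (S12), gives $m\ge K\int_0^1c$. Since $Q$ is convex and decreasing on $(0,\infty)$,

$$\int_0^1c\ge Q(1/2)-Q(2).$$

The optimal period lies in $[0.45,0.46]$ [2,3]. On this interval, $Q(1/2)-Q(2)>0.28$ and $1-p<0.71$. Using the first inequality in (S13),

$$\frac{\mathcal T}{\tau^*}\ge\frac{j^2}{2}\cdot\frac{0.28}{0.71}>1.$$

This completes the proof of part (c). ∎

## S6. MFPT for the flat shelf

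Take $V=0$, use the steep parts of Sec. S3B with a flat shelf, and let $\lambda\to\infty$. For $0<s<\delta$, Eqs. (S1) and (S2) converge to

$$\epsilon(1-s)=1-\frac s\delta,\qquad t(s-1)=\frac{\delta^2-s^2}{2},\qquad t(1-s)=t(s-1)-\frac{\delta^2}{2}\,\epsilon(1-s).$$

Also $t\to\delta^2/2$ for $x<-1$, and $t\to0$ for $|x|<1-\delta$. Therefore

$$q=\frac1\delta\int_0^\delta b\,ds,\qquad m=\int_0^\delta s\,(b+c)\,ds-\frac{\delta^2}{2}q.$$

Substituting (S11) into Eq. (1) gives

$$\langle T_R\rangle=\frac{N+\int_0^\delta s\,[2Q(1-s)+Q(1+s)-Q(3-s)]\,ds}{\delta^{-1}\int_{1-\delta}^{1+\delta}Q(z)\,dz}-\frac{\delta^2}{2}. \tag{S14}$$

Finite traps approach this value as $\lambda$ grows.

For Poissonian resetting, put $x=\alpha\delta$. Equation (S14) becomes

$$\langle T_R\rangle=\frac{x\left\{e^\alpha+(x-1)e^x+e^{-\alpha}\left[\sinh\alpha-\sinh(\alpha-x)-x\cosh(\alpha-x)\right]\right\}}{\alpha^2\sinh x}-\frac{\delta^2}{2}.$$

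At $\alpha=3$ and $\delta=4/5$, the braces equal $35.843$, and $\langle T_R\rangle=1.4286$.

For the period $t=25/64$, we have $Q(z)=\frac12\operatorname{erfc}(4z/5)$. With $\delta=3/8$, the integrals reduce to error functions at $0.5$, $0.8$ and $1.1$:

$$N=0.34687,\qquad \int_0^\delta sQ(1-s)\,ds=0.01401,\qquad \int_0^\delta sQ(1+s)\,ds=0.00560.$$

The denominator of (S14) is $0.27196$. Dropping the negative term $-Q(3-s)$ gives $\langle T_R\rangle<1.329$.

## S7. Application of the criterion to drift-diffusion

Let $V=-vx$ with $v\ge0$, and write $r=\mu(\mu+v)$ with $\mu>0$. The propagator in Ref. [8] gives $p=e^{-\mu}$ and

$$\langle T_R^{\rm inst}\rangle=\frac{e^\mu-1}{\mu(\mu+v)},\qquad \varphi(\mu,v)=\frac{\mu}{e^\mu-1}\cdot\frac{1-e^{-(2\mu+v)}}{2\mu+v}\cdot e^{-v}.$$

The function $\varphi$ decreases in both arguments.

For $v\ge3/4$, we have $\varphi\le\varphi(0^+,3/4)<0.333$, so every rate satisfies Eq. (5). If the best rate is zero, the wall of Sec. S4 wins.

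For $v<3/4$ and $\mu\le0.9$,

$$\partial_\mu\ln\langle T_R^{\rm inst}\rangle\le\frac12+\frac{\mu}{12}-\frac1{\mu+v}<0.$$

The best rate therefore has $\mu>0.9$, where $\varphi<\varphi(0.9,0)<0.29$. Equation (5) holds again. ∎

## S8. Derivation of Result 4

At time $R$, switch on a trap that is flat for $|x|>1/2$ and has slope $\lambda+|V'(x)|+|V'(-x)|$ on $(0,1/2)$. If the return has not ended after a time $h$, change the slope to $\lambda(1+x^2)+|V'(x)|+|V'(-x)|$ on all of $(0,\infty)$. Both traps are extended evenly. Equation (1) still applies, because successive attempts are independent and identically distributed.

By (S1) and (S2), the second stage lasts at most $\pi/(2\lambda)$ on average, from any position. As $\lambda\to\infty$, a searcher starting at $|x|<1/2$ reaches home in a time that tends to zero in probability. Hence

$$\limsup_{\lambda\to\infty}m\le h\,\Pr(|X_R|\ge1/2,\ R<T).$$

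During the first stage, a searcher that stays above $1/2$ moves as it would without the trap. For the reset-free process, $\Pr(R<T\le R+h)=hf+o(h)$. The probability of travelling from $1/2$ to $1$ within time $h$ is $o(h)$. Thus $q\ge hf-o(h)$, uniformly in $\lambda$.

Taking $\lambda\to\infty$ and then $h\to0$ gives

$$\limsup\mathcal T\le\frac{\Pr(|X_R|\ge1/2,\ R<T)}{f}<\frac{1-p}{f}=\langle T_R^{\rm inst}\rangle.$$

The strict inequality holds because $G>0$ on $(-\frac12,\frac12)$, and the last equality was shown in Sec. S4. Equation (2) completes the proof. ∎
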